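# Realising Modus Ponens in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A realisation theorem replaces the modalities of a modal theorem by explicit terms. The known syntactic procedures require a cut-free or similarly restricted proof, because realisations of $A$ and of $A\to B$ need not fit together. We remove this requirement for $\mathsf{S4}$ and its intuitionistic variant $\mathsf{IS4}$. An arbitrary Hilbert proof can be transformed in polynomial time into a proof of a normal realisation, in Artemov's Logic of Proofs and in Marin and Padhiar's $\mathsf{JIS4}$ respectively. The procedure works over any intermediate propositional logic, needs no new operations on terms, and stores repeated subexpressions once. We also prove that this sharing is necessary in the intuitionistic case: some theorems have proofs with polynomially many lines, while all their provable realisations have exponential length when written out.

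## 1 Introduction

In justification logic, the assertion $\Box A$ that $A$ is provable is refined to an assertion $t{:}A$ which names a proof. The central result of the subject is Artemov's *realisation theorem* [2]: the boxes of any theorem of $\mathsf{S4}$ can be replaced by terms so as to give a theorem of the Logic of Proofs $\mathsf{LP}$.

Artemov's procedure takes a cut-free sequent proof as input. Brezhnev and Kuznets [5] made it polynomial in the size of that proof, and Goetschi and Kuznets [12] extended the method to the modal cube through cut-free nested sequents. On the intuitionistic side, realisation is known for the diamond-free logic $\mathsf{iS4}$ [3] and for constructive modal logics [15]. Marin and Padhiar [16] obtained it for Fischer Servi's logics [8], up to $\mathsf{IS4}$, again from cut-free nested sequents. There are also semantic proofs [9, 17, 18], which use canonical models and give no bounds on proof size.

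The reason for avoiding cuts is a well-known difficulty with modus ponens (see [10] and [4, Chapter 8.8]). If $A$ is $\Box B\to\Box C$, realisations of $A$ and of $A\to D$ may have the shapes
$$y{:}B\to s(y){:}C\qquad\text{and}\qquad (t(x){:}B\to x{:}C)\to D .$$
To compose them, one would have to solve $x=s(y)$ and $y=t(x)$ in finite terms. Wang [21] showed that line-by-line realisation succeeds only for a proper subclass of Hilbert proofs, the non-circular ones; see also [22]. Eliminating cuts first costs an exponential, already in propositional logic [20]. This leaves open whether modal proofs can be made explicit directly, and whether they can be made explicit efficiently.

We answer both questions positively for $\mathsf{S4}$, $\mathsf{iS4}$ and $\mathsf{IS4}$, and for their extensions by arbitrary propositional axioms (Theorem 2). The algorithm takes polynomial time and uses neither sequents nor models. Its main new ingredient is a *naming lemma* (Lemma 12), which lets us use a justified formula without paying for the complexity of its justification. We complement the algorithm with an unconditional lower bound showing that, for $\mathsf{iS4}$ and $\mathsf{IS4}$, the output has to share subterms (Theorem 4).

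## 2 Modal and Justification Logics

### 2.1 Modal Logic

Modal formulas are built from atoms and $\bot$ by $\wedge,\vee,\to,\Box,\Diamond$. We put $\neg A:=A\to\bot$ and $\top:=\neg\bot$, and associate $\to$ to the right. Intuitionistic propositional logic $\mathsf{IPL}$ has modus ponens and the axioms
$$A\to B\to A,\qquad (A\to B\to C)\to(A\to B)\to A\to C,\qquad \bot\to A,$$
$$A_1\wedge A_2\to A_i,\quad A\to B\to A\wedge B,\quad A_i\to A_1\vee A_2,\quad (A\to C)\to(B\to C)\to A\vee B\to C.$$
The logic $\mathsf{IS4}$ adds necessitation and the modal axioms of Fig. 1. The logic $\mathsf{iS4}$ omits $\Diamond$ and the axioms which mention it.

| | modal axiom | justification axiom |
|---|---|---|
| $\mathsf k_1$ | $\Box(A\to B)\to\Box A\to\Box B$ | $s{:}(A\to B)\to t{:}A\to (s\cdot t){:}B$ |
| $\mathsf k_2$ | $\Box(A\to B)\to\Diamond A\to\Diamond B$ | $s{:}(A\to B)\to \mu{:}A\to (s\star\mu){:}B$ |
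| $\mathsf k_3$ | $\Diamond(A\vee B)\to\Diamond A\vee\Diamond B$ | $\mu{:}(A\vee B)\to\mu{:}A\vee\mu{:}B$ |
| $\mathsf k_4$ | $(\Diamond A\to\Box B)\to\Box(A\to B)$ | $(\mu{:}A\to t{:}B)\to(\mu\triangleright t){:}(A\to B)$ |
| $\mathsf k_5$ | $\Diamond\bot\to\bot$ | $\mu{:}\bot\to\bot$ |
| $\mathsf t_\Box$ | $\Box A\to A$ | $t{:}A\to A$ |
| $\mathsf t_\Diamond$ | $A\to\Diamond A$ | $A\to\mu{:}A$ |
| $\mathsf 4_\Box$ | $\Box A\to\Box\Box A$ | $t{:}A\to{!t}{:}t{:}A$ |
| $\mathsf 4_\Diamond$ | $\Diamond\Diamond A\to\Diamond A$ | $\mu{:}\mu'{:}A\to\mu'{:}A$ |

**Fig. 1.** Modal axioms and their explicit versions, called $\mathsf{jk}_1,\dots,\mathsf{j4}_\Diamond$.

### 2.2 Justification Logic

Following [16], *proof terms* and *satisfiers* are given by
$$t::=x\mid c\mid t+t\mid t\cdot t\mid\ !t\mid\mu\triangleright t,\qquad \mu::=\alpha\mid\mu\sqcup\mu\mid t\star\mu,$$
where $x,\alpha$ are variables and $c$ is a constant. A term without variables is *ground*.

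The logic $\mathsf{JIS4}$ extends $\mathsf{IPL}$ by the justification axioms of Fig. 1, the axioms $t_i{:}A\to(t_1+t_2){:}A$ and $\mu_i{:}A\to(\mu_1\sqcup\mu_2){:}A$, and the rule $\mathsf{can}$. This rule yields $c_r{:}\cdots{:}c_1{:}A$ for any axiom instance $A$, propositional ones included. The logic $\mathsf{iLP}$ omits everything involving satisfiers and has $\mathsf{can}$ only for $r=1$. Proofs in both logics are closed under substitution of terms for variables.

Fix a finite set $\Sigma$ of additional propositional axiom schemes. From now on, $(\mathsf L,\mathsf{JL})$ is either
$$(\mathsf{iS4}+\Sigma,\ \mathsf{iLP}+\Sigma)\qquad\text{or}\qquad(\mathsf{IS4}+\Sigma,\ \mathsf{JIS4}+\Sigma).$$
For $\Sigma=\{A\vee\neg A\}$ the first pair is $(\mathsf{S4},\mathsf{LP})$. We write the argument for the second pair. The argument for the first is obtained by deleting all clauses about diamonds.

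### 2.3 From $\mathsf L$ to $\mathsf{JL}$

**Definition 1 (Realisation).** A *realisation* of a modal formula replaces each occurrence of $\Box$ by a proof term and each occurrence of $\Diamond$ by a satisfier. It is *normal* if the negative occurrences are replaced by pairwise distinct variables.

Proofs are sequences of formulas. They are stored as directed acyclic graphs, so the *size* of a proof is the number of its distinct subformulas and subterms. The *length* $|E|$ of a formula or term $E$ is its number of symbols when written out.

**Theorem 2 (Polynomial realisation).** *There is an algorithm which, given an $\mathsf L$-proof $\pi$ of $A$, computes a $\mathsf{JL}$-proof of a normal realisation of $A$ in time polynomial in $N:=\mathrm{size}(\pi)+|A|$.*

**Corollary 3.**

1. *From $\mathsf{JL}$-proofs of any realisations of $A$ and $A\to B$, one can compute a $\mathsf{JL}$-proof of a normal realisation of $B$, in time polynomial in their sizes and $|B|$.*
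2. *Every theorem of $\mathsf L$ has a normal realisation provable in $\mathsf{JL}$, even if $\Sigma$ is an arbitrary infinite set.*

*Proof.* For 1, replace terms by modalities. This turns both proofs into $\mathsf L$-proofs with polynomial overhead. Apply modus ponens and then Theorem 2. For 2, note that a proof uses only finitely many schemes. ∎

**Theorem 4 (Sharing is necessary).** *There are formulas $A_n$ of length $n^{O(1)}$, with $\mathsf{iS4}$-proofs of size $n^{O(1)}$, such that every realisation of $A_n$ provable in $\mathsf{JIS4}$ or in $\mathsf{iLP}$ has length $2^{\Omega(n^{1/4})}$.*

Sections 3 and 4 prove Theorem 2, and Section 5 proves Theorem 4.

## 3 Graded Calculus

We work in an intermediate calculus in which a number stands in for a term. Numerical labels are also used in [21]. Diamonds need no labels, for the following reason.

**Lemma 5.** $\mathsf{JIS4}$ *proves $\mu{:}B\to\mu'{:}B$ in a constant number of lines.*

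*Proof.* By $\mathsf{can}$ we have $c{:}(B\to\mu'{:}B)$. Then $\mathsf{jk}_2$ gives $\mu{:}B\to(c\star\mu){:}\mu'{:}B$, and $\mathsf{j4}_\Diamond$ applies. ∎

The calculus $\mathsf G$ has the modal formulas $\Box_kB$ for *grades* $k\in\mathbb N$, together with $x{:}B$ and $\alpha{:}B$ for variables $x,\alpha$. We reserve a variable $\alpha_0$ and write $\Diamond B$ for $\alpha_0{:}B$. The axioms are those of $\mathsf{IPL}+\Sigma$, the axioms $\mathsf k_3,\mathsf k_5,\mathsf t_\Diamond,\mathsf 4_\Diamond$, and
$$
\begin{array}{llll}
\mathsf g_1: & x{:}B\to\Box_0B,\quad \Box_kB\to\Box_{k+1}B\qquad & \mathsf g_4: & \alpha{:}B\to\alpha'{:}B\\
\mathsf g_2: & \Box_kB\to B & \mathsf g_5: & \Box_k(B\to C)\to\Diamond B\to\Diamond C\\
\mathsf g_3: & \Box_kB\to\Box_{k+1}\Box_kB & \mathsf g_6: & (\Diamond B\to\Box_kC)\to\Box_{k+1}(B\to C).
\end{array}
$$
The rules are modus ponens and, for $r\ge0$,
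$$\mathsf{lift}\ \ \frac{B_1\to\dots\to B_r\to C}{\Box_kB_1\to\dots\to\Box_kB_r\to\Box_{k+1}C}.$$
In particular, from $C$ we may infer $\Box_1C$, whatever grades occur in the proof of $C$.

### 3.1 From Grades to Terms

The next proof uses Artemov's provisional variables [2]. As in [5], the operation $!$ avoids repeated internalisation.

**Lemma 6 (Compilation).** *Let $\rho$ be a $\mathsf G$-proof with grades at most $M$. In time polynomial in $\mathrm{size}(\rho)+M$ one can compute terms $u_0,\dots,u_M$ and a $\mathsf{JL}$-proof of the conclusion of $\rho$ with each $\Box_k$ replaced by $u_k$.*

*Proof.* Let the $i$th $\mathsf{lift}$ inference have parameters $k_i,r_i$, and give it a fresh variable $z_i$. Let $u_0$ be the sum of a constant and all proof variables of $\rho$, and put
$$u_{k+1}:=u_k+{!u_k}+(\alpha_0\triangleright u_k)+\sum_{i:\,k_i=k} z_i\cdot\underbrace{u_k\cdots u_k}_{r_i},$$
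with application associated to the left. Every axiom of $\mathsf G$ translates to a formula with a short $\mathsf{JL}$-proof, by Fig. 1, the sum axioms and Lemma 5.

Go through $\rho$ in order, writing down proofs of the translated lines. Call the lines so written *main lines*. For each main line $E$ we also derive $g{:}E$ for some ground $g$, using at most three *auxiliary lines*. If $E$ is an axiom we use $\mathsf{can}$. If $E$ comes from main lines by modus ponens we use $\mathsf{jk}_1$. If $E$ has the form $g'{:}E'$ with $g'$ ground we use $\mathsf{j4}_\Box$.

At the $i$th $\mathsf{lift}$, we therefore have a line $g{:}E$, where $E$ is the translated premiss. Substitute $g$ for $z_i$ in all the $u_k$ and in everything written so far. This preserves correctness and changes no ground term. In the graph it only redirects pointers. Now copy $g{:}E$ as a main line, and derive the translated conclusion by $r_i$ uses of $\mathsf{jk}_1$ and the sum axioms.

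Each line of $\rho$ produces polynomially many main lines, and there are at most three auxiliary lines per main line. ∎

Until the end of Section 4, and in the Appendix, $\vdash$ refers to $\mathsf G$. All proofs are appended to one growing derivation, so a formula proved earlier is cited and never proved again. To reason under assumptions, we prefix them to the lines concerned. Thus an induction with polynomially many steps, each adding polynomially many nodes, takes polynomial time. Every induction below is of this kind.

### 3.2 Persistence

**Definition 7.** A formula $X$ is *$k$-persistent* if $\vdash X\to\Box_kX$, and *persistent* if this holds for some $k$. It is *co-persistent* if $\vdash\Diamond X\to X$.

By $\mathsf g_1$, a $k$-persistent formula is $k'$-persistent for all $k'\ge k$.

**Lemma 8.**

1. *$\bot$ and $\top$ are $1$-persistent, and $\Box_kB$ is $(k+1)$-persistent. If $X,Y$ are $k$-persistent, then $X\wedge Y$ and $X\vee Y$ are $(k+1)$-persistent.*
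2. *If $X_1,\dots,X_r$ are $k$-persistent and $\vdash\bigwedge_iX_i\to B$, then $\vdash\bigwedge_iX_i\to\Box_{k+1}B$.*
3. *If $X$ is persistent and $\vdash X\wedge B\to C$, then $\vdash X\wedge\Diamond B\to\Diamond C$.*
4. *The co-persistent formulas include $\bot,\top,\Diamond B$ and are closed under $\wedge,\vee$.*
5. *If $X$ is $k$-persistent and $Y$ is co-persistent, then $Y\to X$ is $(k+1)$-persistent and $X\to Y$ is co-persistent.*

*Proof.* Items 1 and 2 follow from $\mathsf g_3$ and $\mathsf{lift}$. Item 3 follows from item 2 and $\mathsf g_5$; in particular $\Diamond$ is monotone. Together with $\mathsf k_3,\mathsf k_5,\mathsf 4_\Diamond$, this gives item 4. For item 5, $Y\to X$ implies $\Diamond Y\to\Box_kX$, so $\mathsf g_6$ applies. Also $X\wedge\Diamond(X\to Y)$ implies $\Diamond Y$ by item 3, and hence $Y$. ∎

## 4 Realisation Theorem

Fix an $\mathsf L$-proof $\pi$ of $A$. We first replace each modal subformula of $\pi$ by a small formula recording what the axioms used in $\pi$ force about it. This translation satisfies all those axioms except possibly $\mathsf t_\Box$ and $\mathsf t_\Diamond$. Let $F$ be the conjunction of the missing instances and a graded version of $A$.

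We then build a second translation which satisfies all the axioms, but only under an assumption $\Gamma$. A minimality property shows that the two translations agree under $\Gamma$, so $\Gamma$ implies $F$. The assumption is designed so that it can be discharged from a proof of $F$.

### 4.1 Counting

For tuples of formulas, write $\vec X\le\vec Y$ for $\bigwedge_i(X_i\to Y_i)$. By *monotonicity* we mean that $\vec X\le\vec Y$ implies $E(\vec X)\to E(\vec Y)$ whenever the displayed places of $E$ are positive and outside modalities. This, and its dual for negative places, have short proofs by induction on $E$.

The formula $\mathrm{Th}_c(\vec X)$ says that at least $c$ entries of $\vec X$ hold. Put $\mathrm{Th}_0(\vec X):=\top$. For $c>0$, put $\mathrm{Th}_c():=\bot$ and
$$\mathrm{Th}_c(\vec X,X'):=\mathrm{Th}_c(\vec X)\vee(\mathrm{Th}_{c-1}(\vec X)\wedge X').$$
For an $r$-tuple and $c\le r+1$, this adds $O(r^2)$ nodes and depth at most $2r$.

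**Lemma 9 (Counting).** *For $r$-tuples $\vec X,\vec Y$ and $c,i\le r$, there are polynomial-time constructible proofs of $\neg\mathrm{Th}_{r+1}(\vec X)$ and of*
$$(\vec X\le\vec Y)\wedge\mathrm{Th}_c(\vec X)\to X_i\vee(Y_i\to\mathrm{Th}_{c+1}(\vec Y)).$$

**Lemma 10 (Fixed points).** *Let $\Theta(\vec v)$ be an $r$-tuple of formulas in which the atoms $v_1,\dots,v_r$ occur only positively and outside modalities. Put $\vec X^{k+1}:=\Theta(\vec X^k)$. The following proofs can be constructed in polynomial time.*

1. *If $\vec X^0=\vec\top$, then $\vdash\vec X^r\le\Theta(\vec X^r)$.*
2. *Suppose $\Theta$ is built from the $v_i$ and $\vec v$-free formulas by $\wedge$, $\vee$ and the operations $D_j\to(\cdot)$, where $D_1,\dots,D_d$ are $\vec v$-free. If $\vec X^0=\vec\bot$ and $M=(d+1)r$, then $\vdash\Theta(\vec X^M)\le\vec X^M$.*

Both lemmas are proved in the Appendix. That monotone iterations converge in $\mathsf{IPL}$ is known [19, 11]; here we need short proofs of convergence.

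### 4.2 The Least Solution

Let $\mathcal S$ be the set of subformulas occurring in $\pi$, and put
$$\mathcal B:=\{B\mid\Box B\in\mathcal S\},\quad\mathcal D:=\{B\mid\Diamond B\in\mathcal S\},\quad n:=|\mathcal B|,\quad m:=|\mathcal D|.$$
Let $K$ be a grade, to be fixed in Section 4.4. The translations $B^+$ and $B^-$ fix atoms and $\bot$, commute with $\wedge,\vee,\Diamond$, and satisfy
$$(B\to C)^\pm:=B^\mp\to C^\pm,\qquad(\Box B)^+:=\Box_KB^+,\qquad(\Box B)^-:=\Box_1B^-.$$
Our aim is to prove $A^+$.

Consider families of formulas $P=(P_B)_{B\in\mathcal B}$ and $Q=(Q_B)_{B\in\mathcal D}$. For $C\in\mathcal S$, let $C[P,Q]$ be the result of replacing each outermost modal subformula $\Box B$ or $\Diamond B$ by $P_B$ or $Q_B$ respectively. Let $\mathrm{Sol}(P,Q)$ be the conjunction of the following *constraints*.

- **(C1)** $\Box_1B^-\to P_B$ for $B\in\mathcal B$, and $Q_B\to\Diamond B^+$ for $B\in\mathcal D$.
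- **(C2)** $\top\to P_B$ whenever $\pi$ infers $\Box B$ by necessitation.
- **(C3)** For each line of $\pi$ that is an instance of one of the following axioms, the corresponding formula:

$$
\begin{array}{llll}
\mathsf k_1: & P_{B\to C}\wedge P_B\to P_C & \mathsf k_2: & Q_B\to(P_{B\to C}\to Q_C)\\
\mathsf k_4: & (Q_B\to P_C)\to P_{B\to C}\qquad & \mathsf k_3: & Q_{B\vee C}\to Q_B\vee Q_C\\
\mathsf 4_\Box: & P_B\to P_{\Box B} & \mathsf k_5: & Q_\bot\to\bot\\
&& \mathsf 4_\Diamond: & Q_{\Diamond B}\to Q_B .
\end{array}
$$

The constraint in (C3) for an axiom $E$ is propositionally equivalent to $E[P,Q]$. Reading the modal axioms of a proof as closure conditions is familiar from proof complexity [13, 14].

**Lemma 11 (Least solution).** *One can construct families $p,q$, and a number $\ell\ge2$ which is polynomially bounded in $N$ and independent of $K$, such that:*

1. $\vdash\mathrm{Sol}(p,q)$;
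2. *$\vdash\mathrm{Sol}(P,Q)\to(p\le P)\wedge(Q\le q)$ for all families $P,Q$;*
3. *each $p_B$ is $\ell$-persistent and each $q_B$ is co-persistent.*

*Proof.* Each constraint has the form $X\to P_B$ or $Q_B\to X$. Let $\Phi_B(P,Q)$ be the disjunction of the formulas $X$ of the first kind, and $\Psi_B(P,Q)$ the conjunction of those of the second kind. Then $\mathrm{Sol}(P,Q)$ is equivalent to
$$(\Phi(P,Q)\le P)\wedge(Q\le\Psi(P,Q)).$$
The tuple $\Phi$ is positive in $P$ and negative in $Q$, while $\Psi$ is negative in $P$ and positive in $Q$.

Let $\Lambda(Q)$ be the $(m+1)n$-th iterate of $\Phi(\cdot,Q)$ from $\vec\bot$. It is negative in $Q$, so $\Psi(\Lambda(Q),Q)$ is positive in $Q$. Put
$$q^0:=\vec\top,\qquad q^{j+1}:=\Psi(\Lambda(q^j),q^j),\qquad q:=q^m,\qquad p:=\Lambda(q).$$
Lemma 10(1) gives $q\le\Psi(p,q)$. Lemma 10(2), with the $q_B$ as the $D_j$, gives $\Phi(p,q)\le p$. This proves item 1.

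For item 2, assume $\mathrm{Sol}(P,Q)$. If $Q\le q^j$, then $\Phi(P,q^j)\le P$. By induction along its iterates, $\Lambda(q^j)\le P$. Hence $Q\le\Psi(P,Q)\le q^{j+1}$. Induction on $j$ now gives $Q\le q$ and $p\le P$.

For item 3, the starting formulas $\Box_1B^-$ are $2$-persistent and the $\Diamond B^+$ are co-persistent. By Lemma 8, if $P$ is persistent and $Q$ is co-persistent, then $\Phi(P,Q)$ is persistent and $\Psi(P,Q)$ is co-persistent. Each connective raises the grade by at most one. So $\ell$ can be taken to be two plus the depth of the construction above the starting formulas. ∎

Write $B^*:=B[p,q]$, and define the goal
$$F:=A^+\wedge\bigwedge_{B\in\mathcal B}(p_B\to B^*)\wedge\bigwedge_{B\in\mathcal D}(B^*\to q_B).$$

### 4.3 Naming

No single $\Box_k$ behaves like an $\mathsf{S4}$ box, because using it raises the grade. The next lemma gives each formula $X_j$ of a list a *name* $\nu_j$, which means roughly that $X_j$ is justified. A name can be established from evidence of a high grade $a$, and yet it is itself $2$-persistent. The price is an assumption $\Gamma$, and an exceptional case in which $F$ already holds.

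**Lemma 12 (Naming).** *Let $H$ be $a$-persistent, and put $b:=a+5(n+1)$. Let formulas $X_1,\dots,X_n$ be given in turn. One can construct formulas $\nu_1,\dots,\nu_n$ and $\Gamma$, with $\nu_j$ available before $X_{j+1}$ is chosen, such that:*

1. *each $\nu_j$ is $2$-persistent, $\Gamma$ is $b$-persistent, and $\vdash\Gamma\to H$;*
2. $\vdash\Gamma\wedge\nu_j\to X_j\vee\Box_bF$;
3. $\vdash\Gamma\to\nu_j\vee(\nu_j\to\Box_bF)$;
4. *if $R$ is $a$-persistent and $\vdash\Gamma\wedge R\to X_j$, then $\vdash\Gamma\wedge R\to\nu_j\vee\Box_bF$;*
5. *if $\vdash\Gamma\to F$, then $\vdash H\to F$.*

*Proof.* Put $k_j:=a+5(n+1-j)$, so these grades decrease with $j$. Starting from $\Gamma_0:=H$, define
$$
\begin{aligned}
e_j&:=\Box_{k_j}(\Gamma_{j-1}\to X_j), & \gamma_j&:=f_j\vee(e_j\wedge\nu_j),\\
f_j&:=\Box_1(\Gamma_{j-1}\wedge e_j\to F),\qquad & \Gamma_j&:=\Gamma_{j-1}\wedge\gamma_j,\\
\nu_j&:=\Box_1(\Gamma_{j-1}\wedge f_j\to F), & \Gamma&:=\Gamma_n.
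\end{aligned}
$$

*Items 1–3.* By Lemma 8(1), $\nu_j$ is $2$-persistent and $\gamma_j$ is $(k_j+3)$-persistent. By Lemma 8(2), $\Gamma$ is $(k_1+4)$-persistent. Since $b=k_1+5$, item 1 follows. By $\mathsf g_2$, each of $\Gamma\wedge f_j\wedge e_j$ and $\Gamma\wedge f_j\wedge\nu_j$ implies $F$. So Lemma 8(2) gives
$$\vdash\Gamma\wedge f_j\wedge(e_j\vee\nu_j)\to\Box_bF.\tag{1}$$
Under $\Gamma$, split on $\gamma_j$. In the case $f_j$, items 2 and 3 follow from (1). In the case $e_j\wedge\nu_j$, item 3 is immediate and item 2 follows from $\mathsf g_2$.

*Item 4.* Assume $\Gamma\wedge R$. We show
$$\Box_{k_i-1}(\Gamma_i\to X_j)\qquad\text{for } i=n,n-1,\dots,j.$$
For $i=n$, Lemma 8(2) gives this already at grade $a+1$. Suppose it holds for some $i>j$. Since $\Gamma$ implies $\Box_{k_i+3}\gamma_i$, one $\mathsf{lift}$ gives $\Box_{k_i+4}(\Gamma_{i-1}\to X_j)$, and $k_i+4=k_{i-1}-1$.

Now split on $\gamma_j$. In the case $e_j\wedge\nu_j$ we are done. In the case $f_j$ we have $\Box_2f_j$, and hence $\Box_3\gamma_j$. As $3\le k_j-1$, one more $\mathsf{lift}$ gives $\Box_{k_j}(\Gamma_{j-1}\to X_j)$. This is $e_j$, so (1) gives $\Box_bF$.

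*Item 5.* Suppose $\vdash\Gamma_j\to F$. Then $\vdash\Gamma_{j-1}\wedge f_j\to F$, and $\mathsf{lift}$ gives $\vdash\nu_j$. Consequently $\vdash e_j\to\gamma_j$, so $\vdash\Gamma_{j-1}\wedge e_j\to F$. Another $\mathsf{lift}$ gives $\vdash f_j$. Hence $\vdash\gamma_j$, and therefore $\vdash\Gamma_{j-1}\to F$. Repeat for $j=n,\dots,1$. ∎

Item 5 can be seen as a syntactic counterpart of passing to a maximal refuting point in a transitive model, as in Fine's selective filtration [7].

### 4.4 Proving Realisation

In the following lemma, $Y$ describes the exceptional case. For the diamond-free logics one can simply take $H=\top$, $Z=\bot$ and $Y=\Box_bF$. The extra generality is needed only for $\mathsf k_4$.

**Lemma 13.** *Let $a\ge\ell+3$ and $b:=a+5(n+1)\le K-3$. Let $H,Z$ be $(a-3)$-persistent and let $Y$ be $(K-3)$-persistent. Suppose that*

- **(Y1)** $\vdash Z\vee\Box_bF\to Y$;
- **(Y2)** $\vdash Y\to F$;
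- **(Y3)** *$\vdash H\wedge(q_B\to Y)\to Y\vee(q_B\to Z)$ for all $B\in\mathcal D$.*

*Then $\vdash H\to F$.*

*Proof.* We define
$$P_B:=p_B\wedge(\nu_B\vee Y),\qquad Q_B:=q_B\vee\Diamond B^\#,\qquad B^\#:=B[P,Q],$$
where $\nu_B$ is the name which Lemma 12 gives to $B^\#$. To make this a well-founded definition, list $\mathcal B$ with subformulas first. Then $B^\#$ involves only earlier names. Let $\Gamma$ be the formula provided by that lemma. Lemma 12(4) and (Y1) give the following principle for $B\in\mathcal B$:

**(†)** If $R$ is $a$-persistent and $\vdash\Gamma\wedge R\to B^\#$, then $\vdash\Gamma\wedge R\wedge p_B\to P_B$.

*Step 1: the translations agree under $Y$.* We show by induction on $\mathcal S$ that $\vdash Y\to(B^\#\leftrightarrow B^*)$. The propositional cases are immediate, and $Y$ implies $P_B\leftrightarrow p_B$ by definition. For $\Diamond B$, the induction hypothesis and (Y2) give $\vdash Y\wedge B^\#\to q_B$. Lemma 8(3) and co-persistence give $\vdash Y\wedge\Diamond B^\#\to q_B$. Thus
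$$\vdash Y\to(Q_B\leftrightarrow q_B).\tag{2}$$

*Step 2: the axioms $\mathsf t_\Box$ and $\mathsf t_\Diamond$.* We have
$$\vdash\Gamma\wedge P_B\to B^\#\quad(B\in\mathcal B),\qquad\vdash B^\#\to Q_B\quad(B\in\mathcal D).\tag{3}$$
The second is an application of $\mathsf t_\Diamond$. For the first, Lemma 12(2) and (Y1) show that $\Gamma\wedge P_B$ implies $B^\#\vee Y$. In the case $Y$ we have $F$ and $p_B$, hence $B^*$, and hence $B^\#$ by Step 1.

*Step 3: $\Gamma$ implies the constraints (C3) for $P,Q$.* We use throughout that $p,q$ satisfy them.

*Case $\mathsf k_1$.* Assume $\Gamma$, $P_{B\to C}$ and $P_B$. Then $p_C$ holds, and so does $Y\vee R$, where
$$R:=(p_{B\to C}\wedge\nu_{B\to C})\wedge(p_B\wedge\nu_B).$$
In the case $Y$ we have $P_C$. For the case $R$, note that $R$ is $a$-persistent and that $\vdash\Gamma\wedge R\to C^\#$ by (3). So (†) gives $P_C$.

*Case $\mathsf 4_\Box$.* Argue in the same way with $R:=p_B\wedge\nu_B$, which implies $P_B=(\Box B)^\#$.

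*Case $\mathsf k_2$.* The formula $\Gamma\wedge P_{B\to C}$ implies $q_B\to q_C$. It is persistent and implies $B^\#\to C^\#$ by (3). So it also implies $\Diamond B^\#\to\Diamond C^\#$ by Lemma 8(3).

*Cases $\mathsf k_3,\mathsf k_5,\mathsf 4_\Diamond$.* The first two follow from the same axioms of $\mathsf G$. For the third, $Q_{\Diamond B}=q_{\Diamond B}\vee\Diamond Q_B$, and $Q_B$ is co-persistent.

*Case $\mathsf k_4$.* Assume $\Gamma$ and $Q_B\to P_C$. Then $q_B\to p_C$, so $p_{B\to C}$ holds. Put
$$R:=\Diamond B^\#\to p_C\wedge(\nu_C\vee Z).$$
This is $a$-persistent by Lemma 8(1,5). It implies $B^\#\to P_C$, so $\vdash\Gamma\wedge R\to(B\to C)^\#$ by (3). By (†), it therefore suffices to derive $R\vee Y$. We split according to Lemma 12(3).

- If $\nu_C$ holds, then $R$ follows from $Q_B\to P_C$.
- If $\nu_C\to\Box_bF$ holds, then $Q_B\to p_C\wedge Y$. In particular $q_B\to Y$, so (Y3) gives $Y$ or $q_B\to Z$. In the latter case we derive $R$ as follows. From $\Diamond B^\#$ we get $Q_B$, then $p_C\wedge Y$, then $q_B$ by (2), and finally $Z$.

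*Step 4: $\vdash\Gamma\to E^\#$ for every line $E$ of $\pi$.* We use induction along $\pi$. The translation preserves propositional axioms, including those of $\Sigma$, and modus ponens. The modal axioms are covered by Steps 2 and 3. If $\Box B$ is inferred from $B$, then $\vdash p_B$ by (C2), and $\vdash\Gamma\to B^\#$ by the induction hypothesis. So (†) with $R=\top$ gives $\vdash\Gamma\to P_B$. This also establishes (C2) for $P,Q$ under $\Gamma$.

*Step 5: $\vdash\Gamma\to(B^-\to B^\#)\wedge(B^\#\to B^+)$ for all $B\in\mathcal S$.* We use induction on $\mathcal S$. The propositional cases are immediate.

For $\Box B$, the formula $R:=\Box_1B^-$ is $2$-persistent and implies $p_B$. By $\mathsf g_2$ and the induction hypothesis, $\vdash\Gamma\wedge R\to B^\#$. So (†) gives $\vdash\Gamma\wedge\Box_1B^-\to P_B$. Next, (3) and the induction hypothesis give $\vdash\Gamma\wedge P_B\to B^+$. Both $\Gamma$ and $P_B$ are $(K-1)$-persistent, so $\vdash\Gamma\wedge P_B\to\Box_KB^+$.

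For $\Diamond B$, Lemma 8(3) shows that $\Gamma$ implies $\Diamond B^-\to\Diamond B^\#$ and $\Diamond B^\#\to\Diamond B^+$. Since also $\vdash q_B\to\Diamond B^+$, the claim follows.

These two cases include (C1) for $P,Q$ under $\Gamma$.

*Step 6: conclusion.* We have shown $\vdash\Gamma\to\mathrm{Sol}(P,Q)$. By Lemma 11(2), $\Gamma$ implies $p\le P$ and $Q\le q$. The converse inequalities hold by definition. So $\Gamma$ implies $B^\#\leftrightarrow B^*$ for every $B\in\mathcal S$, by propositional reasoning. Now (3) shows that $\Gamma$ implies all the conjuncts $p_B\to B^*$ and $B^*\to q_B$ of $F$. By Steps 4 and 5 it also implies $A^+$. Thus $\vdash\Gamma\to F$, and Lemma 12(5) gives $\vdash H\to F$. ∎

It remains to arrange (Y3). We do so by counting the formulas $q_B$ which imply that $F$ is justified.

*Proof of Theorem 2.* For $0\le c\le m+1$ put
$$\Delta:=2(m+1)^2+2m+5n+12,\qquad\theta_c:=\ell+c\Delta,\qquad K:=\theta_{m+1}+3.$$
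This choice of $K$ is legitimate because $\ell$ does not depend on $K$. Define
$$Z_c:=\Box_{\theta_c}F,\qquad H_c:=\mathrm{Th}_c\big((q_B\to Z_c)_{B\in\mathcal D}\big).$$
We prove $\vdash H_c\to F$ by downward induction on $c$. For $c=m+1$, Lemma 9 refutes $H_c$.

Let $c\le m$. Put $a:=\theta_c+2m+5$ and $b:=a+5(n+1)$. By Lemma 8, $H_c$ and $Z_c$ are $(a-3)$-persistent. Define
$$Y^0:=\bot,\qquad Y^{i+1}:=\Box_bF\vee\mathrm{Th}_{c+1}\big((q_B\to Y^i)_{B\in\mathcal D}\big),\qquad Y:=Y^{m+1}.$$
By Lemma 8, $Y^i$ is $(b+1+i(2m+2))$-persistent. By the choice of $\Delta$, all of $Y^0,\dots,Y^{m+1}$ are therefore $(\theta_{c+1}-1)$-persistent. So the conditions on grades in Lemma 13 hold for $H_c,Z_c,Y$.

Lemma 10(2) gives
$$\vdash\Box_bF\vee\mathrm{Th}_{c+1}\big((q_B\to Y)_{B\in\mathcal D}\big)\to Y.\tag{4}$$
As $\theta_c\le b$, this yields (Y1). Applying Lemma 9 to the tuples $(q_B\to Z_c)_B\le(q_B\to Y)_B$, and then (4), yields (Y3).

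For (Y2), we show $\vdash Y^i\to F$ by induction on $i$, the case $i=0$ being trivial. If $\vdash Y^i\to F$, then $\vdash Y^i\to Z_{c+1}$ by Lemma 8(2). By monotonicity, $\vdash Y^{i+1}\to\Box_bF\vee H_{c+1}$. The first disjunct implies $F$ by $\mathsf g_2$, and the second does so by the outer induction hypothesis.

Lemma 13 now gives $\vdash H_c\to F$. Since $H_0=\top$, we obtain $\vdash F$, and in particular $\vdash A^+$.

To obtain normality, form $\widehat A$ from $A$ as follows. Replace the negative modalities by pairwise distinct variables other than $\alpha_0$, replace the positive boxes by $\Box_{K+1}$, and keep the positive diamonds. By induction on occurrences $B$ in $A$, we have $\vdash B^+\to\widehat B$ if $B$ is positive and $\vdash\widehat B\to B^-$ if $B$ is negative. Indeed, $x{:}\widehat B$ implies $\Box_0\widehat B$, which implies $\Box_1B^-$ by $\mathsf{lift}$. Likewise $\Box_KB^+$ implies $\Box_{K+1}\widehat B$. Diamonds are handled by $\mathsf g_4$ and Lemma 8(3). Hence $\vdash\widehat A$.

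All grades used are at most $K+O(1)$, which is polynomial in $N$. Lemma 13 is used $m+1$ times. Each use appends a derivation of polynomial size, and only its conclusion is cited later. Thus the $\mathsf G$-proof of $\widehat A$ is constructed in polynomial time. Lemma 6 turns it into a $\mathsf{JL}$-proof of a normal realisation of $A$. ∎

## 5 Lower Bound

We use Hrubeš's clique–colouring formulas [13]. In this section $n$ is a number of vertices and $k:=\lfloor\sqrt n\rfloor$. Let $u,v$ range over vertices, $e$ over unordered pairs of distinct vertices, $h$ over $\{1,\dots,k\}$, and $i,j$ over $\{1,\dots,k+1\}$. With atoms $p_e,p'_e,r_{vh},s_{iv}$, put
$$
\begin{aligned}
\mathrm{Col}&:=\bigwedge_v\bigvee_hr_{vh}\wedge\bigwedge_{u\ne v,\ h}\neg(p_{uv}\wedge r_{uh}\wedge r_{vh}),\\
\mathrm{Clq}&:=\bigwedge_i\bigvee_vs_{iv}\wedge\bigwedge_{i\ne j,\ v}\neg(s_{iv}\wedge s_{jv})\wedge\bigwedge_{i\ne j,\ u\ne v}\neg(p'_{uv}\wedge s_{iu}\wedge s_{jv}),\\
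D&:=\bigwedge_e(p_e\vee p'_e)\to\neg\mathrm{Col}\vee\neg\mathrm{Clq},\qquad\qquad A_n:=\neg\Box\neg\Box D .
\end{aligned}
$$

### 5.1 Short Modal Proofs

Jeřábek [14] showed that such formulas $D$ have short intuitionistic proofs if a substitution rule is allowed. We imitate substitution with modalities.

**Lemma 14.** *The formulas $A_n$ have $\mathsf{iS4}$-proofs of polynomial size.*

*Proof.* Divide the atoms into *blocks* $1,\dots,M$, each being a pair $(p_e,p'_e)$ or a single atom $r_{vh}$ or $s_{iv}$. To *set* a block to $X$ means to substitute $(X,\neg X)$ for the pair, or $X$ for the single atom. We use two facts, both with $\mathsf{IPL}$-proofs of polynomial size.

(a) If $D(X)$ is $D$ with one given block set to $X$, then $D(\top)\wedge D(\bot)\to D$. For a pair, split on $p_e\vee p'_e$ and use that both atoms occur positively in the consequent of $D$. For a single atom $w$, use $\neg C(\top)\wedge\neg C(\bot)\to\neg C(w)$, with $C$ being $\mathrm{Col}$ or $\mathrm{Clq}$. This follows from $\neg\neg(w\vee\neg w)$.

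(b) If $D'$ is $D$ with the blocks set to atoms $w_1,\dots,w_M$, then $\bigwedge_j(w_j\vee\neg w_j)\to D'$. Indeed, composing the clique with the colouring reduces $D'$ to the pigeonhole principle, so $D'$ has a polynomial classical proof [6]. We may assume that this proof has no other atoms. Under the antecedent, excluded middle for all its subformulas follows by induction.

Define $D^j$ by simultaneously setting the first $j$ blocks of $D$ to $X_1,\dots,X_j$. Here $X_j:=\Box E_j$, where $E_j$ is $D$ with its first $j$ blocks set to $X_1,\dots,X_{j-1},\bot$. With sharing, all these formulas have polynomial size. Put
$$W_j:=\Box\neg\Box D^j\wedge\bigwedge_{i\le j}\Box(X_i\vee\neg X_i).$$
We prove $\neg W_j$ by downward induction on $j$. The case $j=0$ gives $A_n$. For $j=M$, fact (b) gives $W_M\to\Box D^M$, while $\mathsf t_\Box$ gives $W_M\to\neg\Box D^M$.

Suppose $\neg W_j$ is proved. The formula $X_j$ implies both $E_j$ and $X_j\leftrightarrow\top$. So an instance of (a) gives $X_j\to(D^j\to D^{j-1})$. As $X_j$ is boxed, it follows that
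$$X_j\wedge\Box\neg\Box D^{j-1}\to\Box\neg\Box D^j .$$
Thus $W_{j-1}\wedge X_j\to W_j$, and so $W_{j-1}\to\neg X_j$. As $W_{j-1}$ is a conjunction of boxed formulas, $W_{j-1}\to\Box\neg X_j$.

On the other hand, $\neg X_j$ implies $D^j\leftrightarrow E_j$. Hence $\Box\neg X_j$ implies $\Box D^j\to X_j$, and therefore $\Box\neg\Box D^j$. It also implies $\Box(X_j\vee\neg X_j)$. So $W_{j-1}\to W_j$, and $\neg W_{j-1}$ follows. ∎

### 5.2 Long Terms

Let $\mathsf{IPL}^+$ be $\mathsf{IPL}$ with the additional axioms $X\to Y$ for all classically unsatisfiable $X$. These axioms will account for the operation $\triangleright$. The *cost* of a propositional formula is the least number of lines in an $\mathsf{IPL}^+$-proof of it, or $\infty$ if there is none. Formulas of finite cost are classical tautologies.

We use the theorem of Alon and Boppana [1], in the form used in [13, 14]: for $k=\lfloor\sqrt n\rfloor$, a monotone circuit which accepts all $n$-vertex graphs with a $(k+1)$-clique and rejects all $k$-colourable ones has size $2^{\Omega(n^{1/4})}$. The next proof is the interpolation argument of [13, 14], checked for the additional axioms.

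**Lemma 15.** *The cost of $D$ is $2^{\Omega(n^{1/4})}$.*

*Proof.* Take a proof of $D$ with $L$ lines. Let $\mathcal F$ consist of its lines, the formula $B$ of each axiom line $(A\to B\to C)\to(A\to B)\to A\to C$, the antecedent of $D$, the atoms $p_e,p'_e$, and $\neg\mathrm{Col},\neg\mathrm{Clq}$. Then $|\mathcal F|=O(L+n^2)$. For a set $S$ of atoms $p_e,p'_e$, let $\mathrm{cl}(S)$ be the closure under modus ponens, within $\mathcal F$, of $S$, the lines of the proof and the antecedent of $D$.

For a graph $G$ put $S_G:=\{p_e\mid e\in G\}\cup\{p'_e\mid e\notin G\}$. We define when a formula is *slashed*, calling it *good* if it is slashed and belongs to $\mathrm{cl}(S_G)$:

- an atom is slashed if it lies in $\mathrm{cl}(S_G)$, and $\bot$ is not slashed;
- $X\wedge Y$ is slashed if both $X$ and $Y$ are slashed;
- $X\vee Y$ is slashed if $X$ or $Y$ is good;
- $X\to Y$ is slashed if $X$ is not good or $Y$ is slashed.

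Every line of the proof is good. This is immediate for modus ponens and for the axioms of $\mathsf{IPL}$, using $B\in\mathcal F$ for the axiom displayed above. An additional axiom is slashed because $\mathrm{cl}(S_G)$ is classically satisfiable and so does not contain its antecedent. The antecedent of $D$ is also good. Hence $\mathrm{cl}(S_G)$ contains $\neg\mathrm{Col}$ or $\neg\mathrm{Clq}$.

Consider the monotone property of $G$
$$\neg\mathrm{Col}\in\mathrm{cl}\big(\{p_e\mid e\in G\}\cup\{p'_e\mid\text{all }e\}\big).$$
If $G$ has a $(k+1)$-clique, classical soundness excludes $\neg\mathrm{Clq}$ from $\mathrm{cl}(S_G)$, so the property holds. If $G$ is $k$-colourable, classical soundness shows that it fails. The closure is reached in $|\mathcal F|$ rounds of at most $|\mathcal F|$ inferences. So the property has a monotone circuit of size $O(|\mathcal F|^2)$, and the Alon–Boppana bound applies. ∎

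**Lemma 16.** *There is an absolute constant $\kappa$ such that, if $\mathsf{JIS4}$ proves $\neg s{:}\neg t{:}D$, then the cost of $D$ is at most $\kappa|t|$.*

*Proof.* Choose $\kappa\ge1$ bounding the cost of all formulas of the forms
$$X\to X,\quad\bot\to X,\quad X\to\top,\quad X\to\bot\to Y,\quad X\to Y\to\top,$$
$$\top\to\top\vee X,\quad\top\to X\vee\top,\quad(\top\to\bot)\to X,\quad(\top\to Y)\to X\to Y,$$
and of the forms $X\to Y$ and $Z\to X\to Y$ with $X$ unsatisfiable. Define a translation $B^\circ$ into propositional formulas. It fixes atoms and $\bot$, commutes with the connectives, and satisfies
$$
(u{:}B)^\circ:=\begin{cases}B^\circ&\text{if }B^\circ\text{ has cost}\le\kappa|u|,\\ \bot&\text{otherwise,}\end{cases}
\qquad
(\mu{:}B)^\circ:=\begin{cases}\top&\text{if }B^\circ\text{ is satisfiable},\\ \bot&\text{otherwise,}\end{cases}
$$
for proof terms $u$ and satisfiers $\mu$. Call $u{:}B$ *accepted* in the first case.

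Every axiom of $\mathsf{JIS4}$ translates to an axiom of $\mathsf{IPL}$ or to one of the listed forms:

- For $\mathsf{jk}_1$, $\mathsf{j4}_\Box$ and the sum axioms, acceptance of the antecedents implies acceptance of the consequent. So either some antecedent becomes $\bot$, or the translation has the form $X\to X$.
- For $\mathsf{jk}_2$, if $u{:}(B\to C)$ is accepted and $B^\circ$ is satisfiable, then so is $C^\circ$. Thus some antecedent becomes $\bot$, or the consequent becomes $\top$.
- For $\mathsf{jk}_4$, consider $(\mu{:}B\to u{:}C)\to(\mu\triangleright u){:}(B\to C)$. If $B^\circ$ is unsatisfiable, the consequent is accepted and we get the form $Z\to B^\circ\to C^\circ$. Suppose $B^\circ$ is satisfiable. If $u{:}C$ is not accepted, the antecedent becomes $\top\to\bot$. If it is accepted, then $B^\circ\to C^\circ$ has cost at most $\kappa|u|+2\le\kappa|\mu\triangleright u|$, and we get $(\top\to C^\circ)\to B^\circ\to C^\circ$.
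- The axioms $\mathsf{jk}_3,\mathsf{jk}_5,\mathsf{jt}_\Box,\mathsf{jt}_\Diamond,\mathsf{j4}_\Diamond$ and those for $\sqcup$ give listed forms directly from the definition.

So translated axioms have cost at most $\kappa$. It follows that a conclusion of $\mathsf{can}$ has the same translation as its axiom. Hence every theorem of $\mathsf{JIS4}$ translates to a classical tautology.

If the cost of $D$ exceeded $\kappa|t|$, then $(\neg t{:}D)^\circ$ would be $\neg\bot$, which has cost $1$. The given theorem would then translate to $\neg\neg\bot$, which is not a tautology. ∎

*Proof of Theorem 4.* Lemma 14 gives the short proofs. Every realisation of $A_n$ has the form $\neg s{:}\neg t{:}D$. If it is provable in $\mathsf{JIS4}$, or in its subsystem $\mathsf{iLP}$, then Lemmas 15 and 16 give $|t|\ge2^{\Omega(n^{1/4})}$. ∎

## 6 Conclusion and Future Work

For $\mathsf{S4}$, $\mathsf{iS4}$ and $\mathsf{IS4}$, realisation does not depend on cut elimination. Arbitrary Hilbert proofs can be made explicit at polynomial cost, provided subterms are shared, and for the two intuitionistic logics this proviso cannot be dropped.

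Our procedure uses both the $\mathsf t$ and the $\mathsf 4$ axioms, so it does not cover the logics $\mathsf{IK}$, $\mathsf{IKt}$ and $\mathsf{IK4}$ of [16]. The cost of realising their Hilbert proofs remains to be determined. We also leave open whether sharing is necessary for classical $\mathsf{S4}$.

## References

1. N. Alon, R. B. Boppana. The monotone circuit complexity of Boolean functions. *Combinatorica* 7 (1987).
2. S. Artemov. Explicit provability and constructive semantics. *Bull. Symb. Log.* 7 (2001).
3. S. Artemov. Unified semantics for modality and λ-terms via proof polynomials. In *Algebras, Diagrams and Decisions in Language, Logic and Computation*. CSLI, 2002.
4. S. Artemov, M. Fitting. *Justification Logic: Reasoning with Reasons*. Cambridge University Press, 2019.
5. V. Brezhnev, R. Kuznets. Making knowledge explicit: how hard it is. *Theor. Comput. Sci.* 357 (2006).
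6. S. R. Buss. Polynomial size proofs of the propositional pigeonhole principle. *J. Symb. Log.* 52 (1987).
7. K. Fine. Logics containing K4, part II. *J. Symb. Log.* 50 (1985).
8. G. Fischer Servi. Axiomatizations for some intuitionistic modal logics. *Rend. Sem. Mat. Univ. Politec. Torino* 42 (1984).
9. M. Fitting. The logic of proofs, semantically. *Ann. Pure Appl. Log.* 132 (2005).
10. M. Fitting. Reasoning with justifications. In *Towards Mathematical Philosophy*. Springer, 2009.
11. S. Ghilardi, M. J. Gouveia, L. Santocanale. Fixed-point elimination in the intuitionistic propositional calculus. *ACM Trans. Comput. Log.* 21 (2020).
12. R. Goetschi, R. Kuznets. Realization for justification logics via nested sequents: modularity through embedding. *Ann. Pure Appl. Log.* 163 (2012).
13. P. Hrubeš. On lengths of proofs in non-classical logics. *Ann. Pure Appl. Log.* 157 (2009).
14. E. Jeřábek. Substitution Frege and extended Frege proof systems in non-classical logics. *Ann. Pure Appl. Log.* 159 (2009).
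15. R. Kuznets, S. Marin, L. Straßburger. Justification logic for constructive modal logic. *Journal of Applied Logics* 8 (2021).
16. S. Marin, P. Padhiar. Justification logic for intuitionistic modal logic (extended technical report). arXiv:2507.09427 (2025).
17. S. Marin, P. Padhiar, I. Shillito. Intuitionistic justification logic, semantically. arXiv:2606.31884 (2026).
18. N. Pischke. On intermediate justification logics. arXiv:2005.13854 (2020).
19. W. Ruitenburg. On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus. *J. Symb. Log.* 49 (1984).
20. R. Statman. Bounds for proof-search and speed-up in the predicate calculus. *Ann. Math. Log.* 15 (1978).
21. R.-J. Wang. Non-circular proofs and proof realization in modal logic. *Ann. Pure Appl. Log.* 165 (2014).
22. R.-J. Wang. A proof-theoretic generalization of the Logic of Proofs to sequent calculus. arXiv:2612.05405 (2026).

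## A Appendix

All reasoning in this appendix takes place in $\mathsf{IPL}$.

### A.1 Counting

*Proof of Lemma 9.* Induction on $j$ refutes $\mathrm{Th}_c(X_1,\dots,X_j)$ for $j<c\le r+1$. This gives the first formula.

For the second, let $\vec X'$ be $\vec X$ with its $i$th entry replaced by $\bot$. Threshold formulas are built by $\wedge$ and $\vee$, so induction on their construction gives
$$\mathrm{Th}_c(\vec X)\to X_i\vee\mathrm{Th}_c(\vec X').$$
It remains to show, assuming $\vec X\le\vec Y$ and $Y_i$, that
$$\mathrm{Th}_c(X'_1,\dots,X'_j)\to\mathrm{Th}_{c+1}(Y_1,\dots,Y_j)\qquad\text{for all } c\le r \text{ and } i\le j\le r.$$
For $j=i$, the antecedent is equivalent to $\mathrm{Th}_c(X_1,\dots,X_{i-1})$. This implies $\mathrm{Th}_c(Y_1,\dots,Y_{i-1})\wedge Y_i$, and hence the consequent. For $j>i$, unfold the definition once and apply the induction hypothesis to each disjunct. ∎

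### A.2 Fixed Points

*Proof of Lemma 10(1).* By monotonicity, $\vec X^{k+1}\le\vec X^k$. We prove by induction on $k=0,\dots,r$ that
$$\vdash\mathrm{Th}_{r-k}(\vec X^{k+1})\to(\vec X^k\le\vec X^{k+1}).$$
Assume the antecedent and $X_i^k$. Lemma 9 gives $X_i^{k+1}$ or $\mathrm{Th}_{r-k+1}(\vec X^k)$. If $k=0$, the second alternative is refutable. If $k>0$, it gives $\vec X^{k-1}\le\vec X^k$ by the induction hypothesis. Monotonicity then gives $\vec X^k\le\vec X^{k+1}$, and so again $X_i^{k+1}$. The case $k=r$ is the claim. ∎

*Proof of Lemma 10(2).* Now $\vec X^k\le\vec X^{k+1}$. We prove by downward induction on $c=d+1,\dots,0$ that
$$\vdash\mathrm{Th}_c(\vec D)\to(\vec X^{k+1}\le\vec X^k)\qquad\text{for }k=(d+1-c)r.\tag{$*_c$}$$
By monotonicity, $(*_c)$ extends to every later stage $k$. The case $c=d+1$ holds by Lemma 9, and the case $c=0$ is the claim.

Suppose $(*_{c+1})$ is proved. Put $k:=(d-c)r$ and assume $\mathrm{Th}_c(\vec D)$. We show by induction on $s=0,\dots,r$ that, for all $i$,
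$$X_i^{k+s+1}\to X_i^{k+s}\vee\mathrm{Th}_{s+1}(\vec X^{k+s+1}).\tag{5}$$
For $s=0$ this is Lemma 9. For $s>0$, put $T:=\mathrm{Th}_s(\vec X^{k+s})$. We claim that every formula $E$ in the construction of $\Theta$ satisfies
$$E(\vec X^{k+s})\to E(\vec X^{k+s-1})\vee T.$$
For $E=v_i$ this is (5) for $s-1$. It is trivial if $E$ is $\vec v$-free, and it is preserved by $\wedge$ and $\vee$. If $E$ is $D_j\to E'$, then Lemma 9 gives two cases.

- If $D_j$ holds, the claim for $E$ reduces to the claim for $E'$.
- If $D_j\to\mathrm{Th}_{c+1}(\vec D)$ holds, then $(*_{c+1})$ gives $D_j\to(\vec X^{k+s}\le\vec X^{k+s-1})$. By monotonicity of $E'$, we obtain $E(\vec X^{k+s})\to E(\vec X^{k+s-1})$.

Taking $E=\Theta_i$ gives $X_i^{k+s+1}\to X_i^{k+s}\vee T$, and Lemma 9 turns this into (5). For $s=r$, the threshold formula in (5) is refutable. Hence $\vec X^{k+r+1}\le\vec X^{k+r}$, which is $(*_c)$. ∎
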